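\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the number of composite moduli with a given primitive root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_a(x)$ be the number of $n\le x$ modulo which the integer $a$ has the largest possible order $\lambda(n)$. In general $N_a(x)/x$ has no limit. Li and Pomerance conjectured the exact value of its upper limit, and also the upper limit of its average over $a$. Assuming the Generalized Riemann Hypothesis (GRH), we obtain an asymptotic formula for $N_a(x)$ for every non-square $a$ with $|a|>1$. Its main term contains an Euler product which oscillates with $\log\log\log x$. The averaged formula is proved without any hypothesis. Together with the recently announced algebraic independence of the logarithms of the primes, these formulas prove both conjectures, the first one under GRH.
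\end{abstract}

\section{Our Results}
Let $\lambda(n)$ be the exponent of $(\mathbf Z/n\mathbf Z)^\times$. An integer $a$ is a \emph{primitive root} for $n$ if $(a,n)=1$ and its order $\ord_n(a)$ equals $\lambda(n)$. Let $R(n)$ be the number of residue classes of primitive roots for $n$. We study
$$N_a(x):=\sharp\{n\le x\ ;\ a\text{ is a primitive root for }n\},\qquad
D(x):=\frac1x\sum_{n\le x}\frac{R(n)}n .$$
Thus $D(x)$ is the mean value of $N_a(x)/x$ over all integers $a$.

For prime moduli, Hooley \cite{Ho} solved the counting problem under GRH. For general moduli the following is known. Let $\mathcal E$ be the set of integers which are perfect powers, or of the form $-c^2$ or $\pm2c^2$.

\begin{thm}[Li \cite{Li1,Li2}, Li and Pomerance \cite{LP2}]
{\rm(I)} We have $\liminf D(x)=0<\limsup D(x)$. For every $a$ we have $\liminf N_a(x)/x=0$, and $N_a(x)=o(x)$ if $a\in\mathcal E$.

\noindent{\rm(II)} Under GRH, there is an absolute constant $A>0$ such that $\limsup N_a(x)/x\ge A\varphi(|a|)/|a|$ for every $a\notin\mathcal E$.
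\end{thm}

P\'eringuey \cite{Pe} has since shown, under GRH, that a density does exist among the moduli with a bounded number of prime factors. As far as we know, no asymptotic formula for $N_a(x)$ itself has been obtained.

For a prime $q$, $t>0$ and $0\le\theta\le1$, we put
\begin{equation}\label{eq:F}
F_q(t;\theta):=\sum_{j\ge1}\bigl(e^{\theta t/q^j}-1\bigr)e^{-t/\varphi(q^j)},\qquad F_q(t):=F_q(t;1/q).
\end{equation}
Li and Pomerance (see \cite{LP1,LP2}) introduced the constant which, in this notation, is
$$\alpha:=\prod_q\Bigl(1-\liminf_{t\to\infty}F_q(t)\Bigr)\approx0.326,$$
and they conjectured that
\begin{equation}\label{eq:conj}
\limsup_{x\to\infty}\frac{N_a(x)}x=\alpha\,\frac{\varphi(|a|)}{|a|}\quad(a\notin\mathcal E),\qquad
\limsup_{x\to\infty}D(x)=\frac{6\alpha}{\pi^2}.
\end{equation}

We will deduce (\ref{eq:conj}) from an asymptotic formula which covers the exceptional $a$ as well. If $a$ is a square, then $N_a(x)\le2$. So we fix a non-square $a$ with $|a|>1$, and write
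$$a=a_1a_2^2,\quad a_1\text{ square free},\qquad b=\text{the odd part of }|a_1|.$$
Let $\cM$ be the set consisting of the odd primes $\ell$ for which $a$ is an $\ell$-th power, together with $4$ if $a_1=-1$, and $8$ if $a_1=\pm2$. It is empty exactly when $a\notin\mathcal E$. Put
$$M=\prod_{m\in\cM}m,\qquad \rho=\prod_{m\in\cM}\Bigl(1-\frac1{\varphi(m)}\Bigr).$$
We call $n$ \emph{admissible} if $(n,a)=1$ and no element of $\cM$ divides $\lambda(n)$. The indicator function $g$ of the admissible numbers is multiplicative, and we put
$$c_a:=\prod_p\Bigl(1-\frac1p\Bigr)^{\rho}\sum_{e\ge0}\frac{g(p^e)}{p^e}>0,$$
the primes being taken in increasing order. For primes $q\nmid M$ let $\theta_q=1/q$, with one exception:
\begin{equation}\label{eq:theta}
\theta_2=\frac12\Bigl(1+\prod_{\ell\mid b}\frac{-1}{\ell-2}\Bigr)\quad\text{if $M$ is odd and }b\mid M .
\end{equation}
(If $M$ is odd, then $b>1$. Hence always $0\le\theta_q\le2/3$.) Finally we define
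$$P_a(t):=\prod_{q\nmid M}\bigl(1-F_q(\rho t;\theta_q)\bigr),\qquad P(t):=\prod_q\bigl(1-F_q(t)\bigr).$$
We write $\log_k$ for the $k$-fold iterated logarithm.

\begin{thm}\label{th:main}
{\rm(I)} Assume GRH. Then
\begin{equation}\label{eq:main}
N_a(x)=\frac{c_a}{\Gamma(\rho)}\,\frac{x}{(\log x)^{1-\rho}}
\left\{P_a(\log_2x)+O\Bigl(\frac{\log_4x}{\log_3x}\Bigr)\right\}.
\end{equation}
In particular, if $a\notin\mathcal E$, then
$$\frac{N_a(x)}x=\frac{\varphi(|a|)}{|a|}P(\log_2x)+O\Bigl(\frac{\log_4x}{\log_3x}\Bigr).$$

\noindent{\rm(II)} Without any hypothesis, {\rm(\ref{eq:main})} holds with $\le$ in place of $=$, and
$$D(x)=\frac6{\pi^2}P(\log_2x)+O\Bigl(\frac{\log_4x}{\log_3x}\Bigr).$$

\noindent{\rm(III)} Both $P_a(\log_2x)$ and $P(\log_2x)$ are $\gg(\log_3x)^{-1/e}$. So in these formulas the error term is of smaller order than the main term for all large $x$.
\end{thm}

Each factor of $P(t)$ is asymptotically periodic in $\log t$, with period $\log q$. To optimize many factors at once we need the following case of Schanuel's conjecture.

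\medskip
\noindent{\bf(L)} \emph{The logarithms of the primes are algebraically independent over $\Q$.}

\medskip
\noindent A proof of (L), with a formal verification in Lean, was announced in December 2026 \cite{OA}. We quote this result and have not checked its proof. It is used only in \S6, and Theorem \ref{th:main} does not depend on it.

\begin{thm}\label{th:conj}
{\rm(I)} The set of limit points of $D(x)$ as $x\to\infty$ is the interval $[0,\,6\alpha/\pi^2]$.

\noindent{\rm(II)} Assume GRH, and let $a\notin\mathcal E$. The set of limit points of $N_a(x)/x$ is the interval $[0,\,\alpha\varphi(|a|)/|a|]$.
\end{thm}

This proves both conjectures in (\ref{eq:conj}), the first one under GRH. In \S6 we also find the limit points for $a\in\mathcal E$, and the limiting distribution on the scale $\log_3x$. Without (L), Theorem \ref{th:main} still gives (\ref{eq:conj}) with $\alpha$ replaced by the absolute constant $\limsup P(t)$, which is at most $\alpha$.

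Here GRH means the Riemann hypothesis for the Dedekind zeta functions of the fields $\Q(\zeta_{q^j},a^{1/q})$, $q$ prime. It enters only through Lemma \ref{lem:grh}. (The recent preprint \cite{Ca} speaks of GRH as now known. We have not seen a proof which covers these fields, so we keep it as a hypothesis.)

The idea of the proof is as follows. The $q$-part of $\ord_n(a)$ is decided by those $p\mid n$ for which $p-1$ contains the highest power of $q$. We choose $n$ at random with weight $g(n)n^{-s}$, so that different primes divide $n$ independently. For different small $q$ the deciding primes then lie, with high probability, in disjoint sets, and this produces the Euler product. The large $q$ contribute less than this product. One more prime factor seldom changes whether $a$ is a primitive root, and this lets us return to natural counting by an integral equation of the kind used by Wirsing \cite{Wi}.

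We give some examples in \S2. We calculate the densities of the relevant sets of primes in \S3, and the Dirichlet series in \S4. Theorem \ref{th:main} is proved in \S5, and Theorem \ref{th:conj} in \S6.

The letters $p,q,\ell$ denote primes, $v_q$ is the $q$-adic valuation, and $\zeta_k$ is a primitive $k$-th root of unity. Implied constants may depend on $a$. In \S\S3--5, $x$ is large and
$$t=\log_2x,\qquad Q=t^{1/8},\qquad \eps=\frac{\log\log t}{\log t}.$$
Moreover $s=1+\sigma$, where $\sigma>0$ is any number with
\begin{equation}\label{eq:range}
|\log(1/\sigma)-t|\le\log t ,
\end{equation}
and all estimates are uniform in $\sigma$. For a set $\cS$ of primes we put $W(\cS)=\sum_{p\in\cS}p^{-s}$.

\section{Numerical Examples}
Nothing in this section is used in the proofs. Table 2.1 shows the parameters of Theorem \ref{th:main} for several $a$. For instance, under GRH,
$$N_2(x)\sim\frac{c_2}{\Gamma(3/4)}\,\frac{x}{(\log x)^{1/4}}\prod_{q\ge3}\Bigl(1-F_q\bigl(\tfrac34\log_2x\bigr)\Bigr).$$

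\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
$a$&$\cM$&$\rho$&$\theta_2$\\\hline\hline
$3,\ 5,\ 6,\ 10$&$\emptyset$&$1$&$1/2$\\
$\pm2$&$\{8\}$&$3/4$&---\\
$-4,\ -9$&$\{4\}$&$1/2$&---\\
$8$&$\{3,8\}$&$3/8$&---\\
$5^3$&$\{3\}$&$1/2$&$1/2$\\
$3^3$&$\{3\}$&$1/2$&$0$\\
$5^5$&$\{5\}$&$3/4$&$1/3$\\
$15^{15}$&$\{3,5\}$&$3/8$&$2/3$\\\hline
\end{tabular}

\smallskip{\bf Table 2.1.} The parameters of the main term.
\end{center}

Table 2.2 describes the oscillation of $F_q(t)$. The mean on the scale $\log t$ comes from (\ref{eq:mean}). The extreme values are approximations obtained from the first Fourier coefficient.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$q$&2&3&5&7&11\\\hline\hline
$\liminf F_q(t)$&0.415&0.228&0.106&0.063&0.031\\
mean&0.415&0.229&0.108&0.067&0.036\\
$\limsup F_q(t)$&0.415&0.229&0.111&0.071&0.041\\\hline
\end{tabular}

\smallskip{\bf Table 2.2.} The size of $F_q(t)$ for large $t$.
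\end{center}

\section{The Densities of $\cA_{q,j}$, $\cR_{q,j}$ and $\cN_{q,j}$}
Let $\cP$ be the set of admissible primes which do not divide $2M$. Apart from finitely many primes, it is defined by the conditions $p\not\equiv1\pmod m$ for $m\in\cM$, so its density is $\rho$. For $q\nmid M$ and $j\ge1$ we put
\begin{align*}
\cA_{q,j}&=\{p\in\cP\ ;\ v_q(p-1)\ge j\},\\
\cR_{q,j}&=\{p\in\cP\ ;\ v_q(p-1)=j,\ a\text{ is a $q$-th power mod }p\},\\
\cN_{q,j}&=\{p\in\cP\ ;\ v_q(p-1)=j,\ a\text{ is not a $q$-th power mod }p\}.
\end{align*}
Apart from finitely many primes, these sets are defined by Frobenius conditions in
$$K=K_0(a^{1/q}),\qquad K_0=\Q(\zeta_{Mq^{j+1}}).$$

\begin{lem}\label{lem:dens}
Suppose that $j\ge3$ if $q=2$. The densities of $\cA_{q,j}$, $\cR_{q,j}$ and $\cN_{q,j}$ are respectively
$$\frac{\rho}{\varphi(q^j)},\qquad\frac{\rho\theta_q}{q^j},\qquad\frac{\rho(1-\theta_q)}{q^j}.$$
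\end{lem}
\begin{proof}
The first value is clear, since $q\nmid M$. Hence $\cR_{q,j}\cup\cN_{q,j}$ has density $\rho/\varphi(q^j)-\rho/\varphi(q^{j+1})=\rho/q^j$.

Suppose that $X^q-a$ has no root in $K_0$. Then $[K:K_0]=q$. Each automorphism of $K_0$ fixing $\zeta_q$ has $q$ extensions to $K$, and exactly one of them fixes $a^{1/q}$. By Chebotarev's theorem, the relative density of $\cR_{q,j}$ in $\cR_{q,j}\cup\cN_{q,j}$ is $1/q$.

This applies to every odd $q\nmid M$. Indeed $X^q-a$ is then irreducible over $\Q$. A root in the abelian field $K_0$ would generate a normal field of degree $q$, and this field would contain $\zeta_q$, which is impossible.

Let $q=2$, so that $M$ is odd. The conductor of $\Q(\sqrt a)$ is $b$, $4b$ or $8b$. Hence $\sqrt a\in K_0$ if and only if $b\mid M$, and only this case remains. For $p\equiv1\pmod8$ we have $(\frac ap)=\prod_{\ell\mid b}(\frac p\ell)$. The primes under consideration are equidistributed, independently for each $\ell\mid b$, among the $\ell-2$ classes other than $0$ and $1$ modulo $\ell$. The mean of $(\frac{\cdot}{\ell})$ over these classes is $-1/(\ell-2)$, and (\ref{eq:theta}) follows.
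\end{proof}

The product in (\ref{eq:theta}) is of the same kind as the correction factor in Artin's conjecture; see \cite{Ho}, and \cite{LMS} for its description as a character average.

The Brun--Titchmarsh inequality says that the number of primes $p\le z$ with $p\equiv1\pmod k$ is $\ll z/(\varphi(k)\log(2z/k))$ for $z\ge k$. It gives, for all $k\ge2$ and $z\ge3$,
\begin{equation}\label{eq:BT}
\sum_{\substack{p\le z\\p\equiv1\,(k)}}\frac1p\ll\frac{\log\log 3z}{\varphi(k)},\qquad
\sum_{\substack{p\le z\\p\equiv1\,(k)}}\log p\ll\frac{z\log k}{\varphi(k)},\qquad
\sum_{p\equiv1\,(k)}\frac1{p^s}\ll\frac t{\varphi(k)}.
\end{equation}
(For the second bound with $z<k^2$, note that there are at most $z/k$ terms. The third follows from the first by partial summation.)

\begin{lem}\label{lem:W}
Let $\cS$ be one of the sets in Lemma \ref{lem:dens}, and let $\delta$ be its density. If $q^j\le t^2$, then unconditionally
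$$W(\cS)=\delta t+O(q^{-j}\log t).$$
\end{lem}
\begin{proof}
Let $n_K$ be the degree of $K$ and $d_K$ its absolute discriminant. For a Galois field we have
\begin{equation}\label{eq:disc}
\frac{\log d_K}{n_K}\le\log n_K+\sum_{p\text{ ramified}}\log p
\end{equation}
by \cite[Proposition 6]{Se}. Only primes dividing $aMq$ ramify in $K$, so $n_K$ and $d_K^{1/n_K}$ are both at most $t^{O(1)}$.

We use \cite[Theorems 1.3 and 1.4]{LO}, the second of which is due to Stark. For $z\ge\exp(10n_K\log^2d_K)$, the number of $p\le z$ with Frobenius class $C$ is
$$\frac{|C|}{n_K}\Li z+O\Bigl(z^\beta+z\exp\bigl(-c\sqrt{(\log z)/n_K}\bigr)\Bigr).$$
Here $\beta=\max\{1-(4\log d_K)^{-1},\,1-c\,d_K^{-1/n_K}\}$, and $c>0$ is absolute. Take $z_0=\exp(t^B)$ with a large constant $B\ge2$. For $z\ge z_0$ it follows that $\cS$ has $\delta\Li z+O(z/\log^2z)$ elements up to $z$.

The primes $p\le z_0$ contribute $O(q^{-j}\log t)$ to $W(\cS)$, by (\ref{eq:BT}). The others contribute
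$$\delta\int_{z_0}^\infty\frac{dz}{z^s\log z}+O(t^{-B})
=\delta\Bigl(\log\frac1\sigma-B\log t+O(1)\Bigr)+O(t^{-B}).$$
Since $\delta\ll q^{-j}$, the lemma follows from (\ref{eq:range}).
\end{proof}

For $p\nmid a$ let $i(p)=(p-1)/\ord_p(a)$. Then $q\mid i(p)$ if and only if $q\mid p-1$ and $a$ is a $q$-th power modulo $p$. Let $\cW$ be the set of $p$ for which $i(p)$ has a prime factor greater than $\max(Q,\log p)$. Part (1) of the next lemma is Hooley's argument \cite{Ho}.

\begin{lem}\label{lem:grh}
Assume GRH.

\noindent{\rm(1)} If $z\ge Y$ and $Y$ is large, then the number of $p\le z$ for which $i(p)$ has a prime factor $q>Y$ is
$$\ll\frac z{Y\log z}+\frac{z\log\log z}{\log^2z}.$$

\noindent{\rm(2)} We have $W(\cW)\ll\eps$.

\noindent{\rm(3)} If $q>Q$ and $1\le j\le16$, then $W\bigl(\{p\ge e^q\ ;\ q^j\mid p-1,\ q\mid i(p)\}\bigr)\ll t/q^{j+1}$.
\end{lem}
\begin{proof}
For large $q$, the primes with $q^j\mid p-1$ and $q\mid i(p)$ are those which split completely in $\Q(\zeta_{q^j},a^{1/q})$, a field of degree $q\varphi(q^j)$. Under GRH, the number of $p\le z$ which split completely in a Galois field $K$ is $\Li z/n_K+O(\sqrt z\,(n_K^{-1}\log d_K+\log z))$, by \cite[Th\'eor\`eme 4]{Se}. In view of (\ref{eq:disc}), for $j\le16$ our count is
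\begin{equation}\label{eq:grh}
\frac{\Li z}{q\varphi(q^j)}+O(\sqrt z\log qz).
\end{equation}
Partial summation gives the bound $O(t/q^{j+1}+e^{-q/3})$ in (3), which is sufficient.

For (1) we distinguish three ranges. Summing (\ref{eq:grh}) with $j=1$ over $Y<q\le\sqrt z/\log^2z$ gives $O(z/(Y\log z)+z/\log^2z)$. In the range $\sqrt z/\log^2z<q\le\sqrt z\log z$, the Brun--Titchmarsh inequality and Mertens' theorem give $O(z\log\log z/\log^2z)$. If $q>\sqrt z\log z$, then $p$ divides the product of the $a^m-1$ with $m\le\sqrt z/\log z$. This product has $O(z/\log^2z)$ prime factors.

By (1) with $Y=\log z$, the set $\cW$ has $O(z\log\log z/\log^2z)$ elements in $(z,2z]$. All its elements exceed $Q$, and dyadic summation gives (2).
\end{proof}

\section{The Dirichlet Series $\sum f(n)n^{-s}$}
Let $(a,n)=1$. We say that $a$ \emph{fails at $q$} modulo $n$ if $v_q(\ord_n(a))<v_q(\lambda(n))$. Both $\ord_n(a)$ and $\lambda(n)$ are least common multiples over the prime powers $p^e\,\|\,n$. This gives two rules, which we use freely.
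\begin{itemize}
\item $a$ fails at $q$ modulo $n$ if and only if $q\mid\lambda(n)$ and $a$ fails at $q$ modulo every $p^e\,\|\,n$ with $v_q(\lambda(p^e))=v_q(\lambda(n))$.
\item If $p\ne q$, then $v_q(\lambda(p^e))=v_q(p-1)$, and $a$ fails at $q$ modulo $p^e$ if and only if $q\mid i(p)$.
\end{itemize}
When $M$ is even, let $m_0\in\{4,8\}$ be the even element of $\cM$.

\begin{lem}\label{lem:adm}
{\rm(1)} If $a$ is a primitive root for $n$, then $n$ is admissible.

\noindent{\rm(2)} Let $n$ be admissible. If $M$ is even, suppose that $n$ has a prime factor $p\equiv1+m_0/2\pmod{m_0}$. Then $a$ fails at no $q\mid M$.
\end{lem}
\begin{proof}
(1) If $a=c^\ell$ and $\ell\mid\lambda(n)$, then $a^{\lambda(n)/\ell}\equiv1\pmod n$. If $a=-c^2$ and $4\mid\lambda(n)$, then $a^{\lambda(n)/2}\equiv1\pmod n$. If $a=\pm2c^2$ and $8\mid\lambda(n)$, then $n$ is odd and $a$ is a square modulo every prime factor $p\equiv1\pmod8$ of $n$. So $a$ fails at $2$.

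(2) An odd $q\mid M$ does not divide $\lambda(n)$. For $q=2$, the given $p$ satisfies $v_2(p-1)=v_2(\lambda(n))$ and $(\frac ap)=-1$.
\end{proof}

\begin{lem}\label{lem:F}
We have $0\le F_q(u;\theta)\le\theta$ for $u>0$, and
$$\sum_{q>Q}F_q(\rho t)\ll\frac1{\log t},\qquad P_a(t)\gg(\log t)^{-1/e}.$$
\end{lem}
\begin{proof}
Since $e^{\theta y}-1\le\theta(e^y-1)$, the $j$-th term of $F_q(u;\theta)$ is at most
\begin{equation}\label{eq:tel}
\theta\bigl(e^{-u/\varphi(q^{j+1})}-e^{-u/\varphi(q^j)}\bigr).
\end{equation}
These bounds telescope, which proves the first assertion.

Put $h(y)=ye^{-y}$. From $e^y-1\le ye^y$ we get
\begin{equation}\label{eq:h}
F_q(u)\le\frac1q\sum_{j\ge1}h(u/q^j)\le\frac1q\Bigl(\frac1e+\frac1{\log q}\Bigr).
\end{equation}
The last step holds because $v\mapsto h(e^v)$ is unimodal, with maximum $1/e$ and integral $1$.

For fixed $c>0$ and $j\ge1$ we have
\begin{equation}\label{eq:dyadic}
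\sum_{q>Q}\frac1q\,h(ct/q^j)\ll\frac1{\log t}.
\end{equation}
Indeed $\sum1/q\ll1/\log t$ on each dyadic interval beyond $Q$, and the bound $h(y)\le\min(y,1/y)$ shows that the maxima of $h(ct/q^j)$ on these intervals have a bounded sum. We apply (\ref{eq:dyadic}) for $j\le16$, and $h(y)\le y$ for $j>16$. This proves the second assertion.

Finally $F_q(\rho t;\theta_q)\le\theta_q\le2/3$ and $\sum\theta_q^2<\infty$. So (\ref{eq:h}) gives
$$-\log P_a(t)\le\frac1e\sum_{q\le Q}\frac1q+O(1)=\frac1e\log\log t+O(1).\qedhere$$
\end{proof}

We treat the following three cases together.
\begin{description}
\item[Case (A)] $a$ is fixed and GRH is assumed. We call $n$ \emph{good} if it is admissible and $a$ fails at no prime.
\item[Case (B)] $a$ is fixed and nothing is assumed. We call $n$ \emph{good} if it is admissible and $a$ fails at no prime $q\le Q$.
\item[Case (C)] $a=(a_p)$ is a Haar-random element of $\prod_p\mathbf Z_p$. We put $\cM=\emptyset$, $\rho=1$, $\theta_q=1/q$ and $P_a=P$. \emph{Good} is defined as in Case (A).
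\end{description}
Let $g(n)$ and $f(n)$ be the probabilities, with respect to $a$, that $n$ is admissible and that $n$ is good. By Lemma \ref{lem:adm}, $f$ is the indicator function of the moduli counted by $N_a$ in Case (A), and it majorizes this function in Case (B). In Case (C) we have $g(n)=\varphi(n)/n$ and $f(n)=R(n)/n$.

In Case (C), $\cP$ is the set of odd primes, and $\cR_{q,j}$ and $\cN_{q,j}$ are random. In the sums $W$ we then give a prime with $v_q(p-1)=j$ the weight $1/q$ in $\cR_{q,j}$ and the weight $1-1/q$ in $\cN_{q,j}$. Lemma \ref{lem:W} remains true, as one sees by adding its statements for $\cR_{q,j}$ and $\cN_{q,j}$ with $a=3$.

Put $Z(s)=\sum g(n)n^{-s}$. We choose the pair $(n,a)$ at random, giving $n$ the weight $n^{-s}/Z(s)$ if it is admissible for $a$, and the weight $0$ otherwise. This is a product measure, so the local data $(v_p(n),a_p)$ are independent for different $p$. We have $\Prob(p^e\mid n)\ll p^{-es}$ for all $p$, and
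$$\Prob(p\mid n)=p^{-s}+O(p^{-2})\qquad(p\in\cP).$$
Every prime factor of $n$ lies in $\cP$ or divides $2M$. In Case (C), given $p\mid n$, the component $a_p$ is a uniformly distributed unit.

We say that $n$ \emph{meets} $\cS$ if it has a prime factor in $\cS$. For $\cS=\cA_{q,j}$, $\cA_{q,j}\setminus\cR_{q,j}$ or $\cN_{q,j}$, independence gives
\begin{equation}\label{eq:void}
\Prob(n\text{ does not meet }\cS)=\exp\bigl(-W(\cS)+O(q^{-j})\bigr).
\end{equation}

For $q\le Q$ with $q\nmid M$, let $k_q$ be the least power of $q$ with $k_q\ge t^{3/4}$. Thus $k_q<t^{7/8}$. Put $\cT_q=\{p\in\cP\ ;\ p\equiv1\pmod{k_q}\}$. We call an admissible $n$ \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(i)] $n$ meets every $\cT_q$.
\item[(ii)] If $M$ is even, $n$ has a prime factor $p\equiv1+m_0/2\pmod{m_0}$.
\item[(iii)] In Cases (A) and (C), $a$ fails at no $q>Q$ modulo $n$.
\end{itemize}

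\begin{lem}\label{lem:reg}
$\Prob(n\text{ is not regular})\ll\eps$.
\end{lem}
\begin{proof}
Lemma \ref{lem:W} gives $W(\cT_q)\gg t^{1/8}$. So by (\ref{eq:void}), condition (i) is violated with probability $O(1/t)$. The same holds for (ii), because the primes of $\cP$ in question fill at least one reduced class modulo $M$, up to finitely many exceptions.

We turn to (iii). The probability that $q^2\mid n$ for some $q>Q$ is $O(1/Q)$. In Case (A), the probability that $n$ meets $\cW$ is $O(\eps)$ by Lemma \ref{lem:grh}(2). We discard these events.

Suppose that $a$ fails at some $q>Q$, and put $j=v_q(\lambda(n))$. Then $n$ has a prime factor $p\in\cR_{q,j}$ and does not meet $\cN_{q,j}$. In Case (A) we also have $p\ge e^q$, since $p\notin\cW$. For $1\le r\le16$, the primes $p$ of this kind with $j\ge r$ have total weight
\begin{equation}\label{eq:res}
W\ll t/q^{r+1}.
\end{equation}
This is Lemma \ref{lem:grh}(3) in Case (A), and it follows from (\ref{eq:BT}) in Case (C). There are three ranges.

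\emph{The range $q>t^2$.} By (\ref{eq:res}) with $r=1$, the probability is $\ll\sum_{q>t^2}t/q^2\ll1/t$.

\emph{The range $q\le t^2<q^j$.} Here $p\equiv1$ modulo the least power of $q$ exceeding $t^2$, and this power is at least $q^2$. By (\ref{eq:BT}) the probability is
$$\ll\sum_q\frac t{\max(t^2,q^2)}\ll\frac1{\log t}.$$

\emph{The range $q^j\le t^2$.} Here $j\le16$, and Lemma \ref{lem:W} gives $W(\cN_{q,j})\ge\rho t/(2q^j)$. The local data at $p$ are independent of those at the other primes, and omitting $p$ from $\cN_{q,j}$ changes $W(\cN_{q,j})$ by at most $1$. By (\ref{eq:void}), (\ref{eq:res}) and (\ref{eq:dyadic}), the probability is
$$\ll\sum_{j\le16}\sum_{q>Q}\frac t{q^{j+1}}\exp\Bigl(-\frac{\rho t}{2q^j}\Bigr)\ll\frac1{\log t}.\qedhere$$
\end{proof}

\begin{prop}\label{prop:dir}
In each of the three cases,
$$\sum_nf(n)n^{-s}=Z(s)\bigl(P_a(t)+O(\eps)\bigr).$$
\end{prop}
\begin{proof}
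The left side equals $Z(s)\Prob(n\text{ is good})$. Below, $q$ and $q'$ run over the primes up to $Q$ which do not divide $M$.

For $\cS\subset\cT_q$, let $E_q(\cS)$ be the following event: $n$ meets $\cS$, and $a$ is a $q$-th power modulo all those prime factors $p\in\cS$ of $n$ for which $v_q(p-1)$ is largest.

The probability that some $k_q$ divides $n$ is $O(Qt^{-3/4})$. Suppose that this does not happen and that $n$ is regular. Then the power of $q$ in $n$ does not attain $v_q(\lambda(n))$, so $a$ fails at $q$ exactly when $E_q(\cT_q)$ occurs. By Lemmas \ref{lem:adm}(2) and \ref{lem:reg},
$$\Prob(n\text{ is good})=\Prob(\text{no }E_q(\cT_q)\text{ occurs})+O(\eps).$$

Put $\cT_q'=\cT_q\setminus\bigcup_{q'\ne q}\cT_{q'}$. These sets are disjoint, so the events $E_q(\cT_q')$ are independent. Also (\ref{eq:BT}) gives
$$\sum_q\Prob(n\text{ meets }\cT_q\setminus\cT_q')\ll\sum_{q\ne q'}\frac t{k_qk_{q'}}\ll t^{-1/4}.$$
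We may therefore replace $\cT_q$ by $\cT_q'$, use independence, and replace $\cT_q'$ by $\cT_q$ again. This yields
\begin{equation}\label{eq:prod}
\Prob(n\text{ is good})=\prod_q\bigl(1-\Prob E_q(\cT_q)\bigr)+O(\eps).
\end{equation}

The event $E_q(\cT_q)$ is the disjoint union, over the $j$ with $q^j\ge k_q$, of the events
$$\text{``$n$ meets $\cA_{q,j}$ but does not meet $\cA_{q,j}\setminus\cR_{q,j}$''}.$$
If $q^j\le t^2$, then by (\ref{eq:void}) and Lemma \ref{lem:W} this event has probability
$$\exp\Bigl(-\frac{\rho t}{\varphi(q^j)}+\frac{\rho\theta_qt}{q^j}\Bigr)-\exp\Bigl(-\frac{\rho t}{\varphi(q^j)}\Bigr)+O(q^{-j}\log t).$$
The main term here is the $j$-th term of $F_q(\rho t;\theta_q)$.

The events with $q^j>t^2$ have total probability $O(1/t)$, by (\ref{eq:BT}). By (\ref{eq:tel}), the terms of $F_q(\rho t;\theta_q)$ with $q^j>t^2$ add up to $O(1/t)$, and those with $q^j<k_q$ add up to at most $\exp(-\rho t^{1/8})$. Hence
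$$\Prob E_q(\cT_q)=F_q(\rho t;\theta_q)+O(t^{-3/4}\log t).$$
We insert this in (\ref{eq:prod}), where there are at most $t^{1/8}$ factors. By Lemma \ref{lem:F}, we can complete the product to all $q\nmid M$ with an error $O(1/\log t)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
Put $S(X)=\sum_{n\le X}f(n)$. In Case (B) the function $f$ depends on $x$, which is kept fixed while $X$ varies. Let $\kappa=c_a$ in Cases (A) and (B), and $\kappa=6/\pi^2$ in Case (C). We need three lemmas.

\begin{lem}\label{lem:Z}
For $0<\eta\le1$ we have $Z(1+\eta)=\kappa\,\eta^{-\rho}(1+O(\eta))$. Consequently $\sum_{m\le X}g(m)/m\ll1+(\log X)^\rho$ for $X\ge1$.
\end{lem}

\begin{lem}\label{lem:wir}
If $|\log\log X-t|\le\log t$, then
$$S(X)\log X=\rho X\sum_{m\le X}\frac{f(m)}m+O\bigl(\eps X(\log X)^\rho\bigr).$$
\end{lem}

\begin{lem}\label{lem:taub}
With $L=\log x$ we have
$$S(x)=\frac{x}{\Gamma(\rho)L}\sum_n\frac{f(n)}{n^{1+1/L}}+O(\eps xL^{\rho-1}).$$
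\end{lem}

\medskip
\noindent{\bf Proof of Lemma \ref{lem:Z}.}
For real $w>1$, the difference
$$\log Z(w)-\rho\log\zeta(w)-\sum_p(1_\cP(p)-\rho)p^{-w}$$
extends smoothly to $w>1/2$. Outside a finite set of primes, $1_\cP-\rho$ is a linear combination of non-principal characters modulo $M$. Since $L(1,\chi)\ne0$, the sum over $p$ is smooth up to $w=1$, where it converges. Hence $Z(w)\zeta(w)^{-\rho}$ is smooth up to $w=1$, and its value there is the Euler product defining $c_a$. In Case (C) this product is $\prod(1-p^{-2})=6/\pi^2$.

For $X\ge e$, the last assertion follows from $\sum_{m\le X}g(m)/m\le eZ(1+1/\log X)$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:wir}.}
We have $0\le f\le1$ and $\sum_{n\le X}\log(X/n)\ll X$. We write $\log n$ as a sum over the prime powers $p^e\,\|\,n$. Those with $e\ge2$ contribute $O(X)$, and so
\begin{equation}\label{eq:log}
S(X)\log X=\sum_{m\le X}\ \sum_{p\le X/m,\ p\nmid m}f(mp)\log p+O(X).
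\end{equation}
Suppose that we replace $f(mp)$ by $f(m)g(p)$. We may then drop the condition $p\nmid m$ at a cost of $O(X)$. The prime number theorem modulo $M$ gives $\sum_{p\le z}g(p)\log p=\rho z+O(z/\log^22z)$, and we obtain
$$\rho X\sum_{m\le X}\frac{f(m)}m+O(X).$$
Since $X\ll\eps X(\log X)^\rho$, it remains to bound the cost of the replacement.

For $p\nmid m$, the number $f(m)g(p)$ is the probability, with respect to $a$, that $m$ is good and $p$ is admissible. Let $m$ and $p$ be admissible. We claim that $mp$ is good if and only if $m$ is good, unless one of the following holds.
\begin{itemize}
\item[(a)] $m$ is not regular.
\item[(b)] $p\equiv1\pmod{k_q}$ for some $q\le Q$ with $q\nmid M$.
\item[(c)] We are in Case (A) or (C), and $i(p)$ has a prime factor $q>Q$.
\end{itemize}
Suppose that none of them holds. For $q\le Q$ with $q\nmid M$ we have $v_q(p-1)<v_q(\lambda(m))$, so failure at $q$ is the same for $m$ and for $mp$. For $q\mid M$ there is no failure for either number, by Lemma \ref{lem:adm}(2). For $q>Q$, in Cases (A) and (C), $a$ fails neither modulo $m$ nor modulo $p$, and hence not modulo $mp$. This proves the claim.

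The value $\sigma=1/\log X$ satisfies (\ref{eq:range}). By Chebyshev's bound and Lemma \ref{lem:reg}, the pairs with (a) contribute
$$\ll X\,Z(1+\sigma)\Prob(n\text{ is not regular})\ll\eps X(\log X)^\rho .$$

Next we show that, for every $z\ge1$, the sum of $\log p$ over the $p\le z$ with (b) or (c) is $O(\eps z)$. In Case (C) we mean its expectation.

For (b), the bound (\ref{eq:BT}) gives $O(zQt^{-3/4}\log t)$. For (c), the sum is empty if $z\le Q$. If $z>Q$, then in Case (A), Lemma \ref{lem:grh}(1) gives
$$O\Bigl(\frac zQ+\frac{z\log\log z}{\log z}\Bigr)=O(\eps z).$$
In Case (C), the bound (\ref{eq:BT}) gives $O(z\sum_{q>Q}q^{-2}\log q)=O(z/Q)$.

In Case (C) the conditions on $m$ and on $p$ are independent. So in all cases the pairs with (b) or (c) contribute
$$\ll\eps X\sum_{m\le X}\frac{g(m)}m\ll\eps X(\log X)^\rho .\qquad\qed$$

\medskip
\noindent{\bf Proof of Lemma \ref{lem:taub}.}
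For $y\ge0$ put
$$I(y)=\int_0^yS(e^v)e^{-v}\,dv=\sum_{m\le e^y}\frac{f(m)}m-S(e^y)e^{-y}.$$
Then $I(y)\ll1+y^\rho$ by Lemma \ref{lem:Z}. For $L/t\le y\le Lt$, Lemma \ref{lem:wir} says that
\begin{equation}\label{eq:ode}
y\,S(e^y)e^{-y}=\rho I(y)+O(\eps y^\rho).
\end{equation}
So the derivative of $I(y)y^{-\rho}$ is $O(\eps/y)$ almost everywhere in this range. Integrating, we get
$$I(vL)=v^\rho I(L)+O\bigl(\eps L^\rho v^\rho|\log v|\bigr)\qquad(1/t\le v\le t).$$
Partial summation and an integration by parts give
$$\sum_n\frac{f(n)}{n^{1+1/L}}=\Bigl(1+\frac1L\Bigr)\int_0^\infty I(vL)e^{-v}\,dv .$$
The ranges $v<1/t$ and $v>t$ contribute $O(L^\rho/t)$, both for $I(vL)$ and for $v^\rho I(L)$. Hence the right side equals $\Gamma(1+\rho)I(L)+O(\eps L^\rho)$. The lemma follows from (\ref{eq:ode}) with $y=L$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:main}.}
We combine Lemma \ref{lem:taub}, Proposition \ref{prop:dir} with $\sigma=1/L$, and Lemma \ref{lem:Z}. In each case we get
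$$S(x)=\frac\kappa{\Gamma(\rho)}\,xL^{\rho-1}\bigl(P_a(t)+O(\eps)\bigr),\qquad\eps=\frac{\log_4x}{\log_3x}.$$

\noindent{\bf(I)} In Case (A) we have $S(x)=N_a(x)$. If $a\notin\mathcal E$, then $M=1$, $\rho=1$, $c_a=\varphi(|a|)/|a|$ and $P_a=P$.

\noindent{\bf(II)} In Case (B) we have $S(x)\ge N_a(x)$, and in Case (C) we have $S(x)=xD(x)$.

\noindent{\bf(III)} This is Lemma \ref{lem:F}, since $P=P_3$. \qed

\section{Proof of Theorem \ref{th:conj}}
In this section $q$ runs over the primes not dividing $M$, and $t$ is a free variable. We extend the sum (\ref{eq:F}) to all integers $j$, putting
$$\Phi_q(u):=\sum_{j\in\mathbf Z}\bigl(e^{\theta_qu/q^j}-1\bigr)\exp\Bigl(-\frac{q^{1-j}u}{q-1}\Bigr)\qquad(u>0).$$
This function is continuous, and $\Phi_q(qu)=\Phi_q(u)$. Telescoping as in (\ref{eq:tel}) gives
\begin{equation}\label{eq:Phi}
0\le\Phi_q(u)\le\theta_q,\qquad0\le\Phi_q(u)-F_q(u;\theta_q)\le e^{-u/(q-1)} .
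\end{equation}
In particular $\liminf_{u\to\infty}F_q(u;\theta_q)=\min\Phi_q$. By Frullani's integral,
\begin{equation}\label{eq:mean}
\mu_q:=\int_0^1\Phi_q(q^v)\,dv=\frac1{\log q}\log\frac1{1-\theta_q(1-1/q)}\ll\frac1{q\log q}.
\end{equation}
Let the $U_q$ be independent and uniformly distributed on $[0,1]$, and put
$$\alpha_a:=\prod_q(1-\min\Phi_q),\qquad\xi_a:=\prod_q\bigl(1-\Phi_q(q^{U_q})\bigr).$$
Since $\sum\mu_q<\infty$, we have $\alpha_a>0$, and $\xi_a>0$ almost surely. If $a\notin\mathcal E$, then $\alpha_a=\alpha$.

\begin{prop}\label{prop:law}
{\rm(1)} If $v$ is uniformly distributed on $[0,T]$, then $P_a(e^v)$ converges in law to $\xi_a$ as $T\to\infty$.

\noindent{\rm(2)} The set of limit points of $P_a(t)$ as $t\to\infty$ is $[0,\alpha_a]$.
\end{prop}
\begin{proof}
(1) The numbers $1/\log q$ are linearly independent over $\Q$. Indeed, a relation $\sum n_q/\log q=0$ gives $\sum n_q\prod_{q'\ne q}\log q'=0$, and then (L) forces all $n_q=0$.

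Fix $H\ge3$. By the Kronecker--Weyl theorem, the point $\bigl((v+\log\rho)/\log q\bigr)_{q\le H}$ is equidistributed modulo $1$. By (\ref{eq:Phi}), the part $q\le H$ of $P_a(e^v)$ therefore converges in law to the part $q\le H$ of $\xi_a$.

We now bound the remaining factors on average. If $H<q\le e^T$, periodicity gives
$$\int_0^TF_q(\rho e^v)\,dv\le(T+\log q)\mu_q\le2T\mu_q.$$
If $q>e^T$, we use $F_q(u)\ll u/q^2$, which follows from (\ref{eq:h}). Thus
$$\frac1T\int_0^T\sum_{q>H}F_q(\rho e^v)\,dv\ll\frac1{\log H}+\frac1T .$$
Likewise the expectation of $\sum_{q>H}\Phi_q(q^{U_q})$ is $O(1/\log H)$. Letting first $T$ and then $H$ tend to infinity, we obtain (1).

(2) For every $H$, (\ref{eq:Phi}) gives $\limsup P_a(t)\le\prod_{q\le H}(1-\min\Phi_q)$. Hence $\limsup P_a(t)\le\alpha_a$. This does not use (L).

For the reverse inequality, let $\eta>0$. Choose $H$ so large that $\sum_{q>H}\Phi_q(q^{U_q})<\eta/2$ with probability at least $1/2$. By continuity, the part $q\le H$ of $\xi_a$ exceeds $\alpha_a-\eta/2$ with positive probability. These two events are independent, so $\Prob(\xi_a>\alpha_a-\eta)>0$. By (1), $\limsup P_a(t)\ge\alpha_a-\eta$.

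For odd $q$, the term $j=0$ shows that $\Phi_q(1)\ge e^{-2}/q$. By Kronecker's theorem there are arbitrarily large $t$ for which all the numbers $\log(\rho t)/\log q$ with $q\le H$ are as close to integers as we please. Hence
$$\liminf P_a(t)\le\prod_{2<q\le H}\bigl(1-e^{-2}/q\bigr),$$
and the right side tends to $0$ as $H\to\infty$.

Finally, $P_a$ is continuous, because $\sum F_q$ converges locally uniformly. So every number between $0$ and $\alpha_a$ is a limit point.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{th:conj}.}
By Proposition \ref{prop:law}(2) with $a=3$, the set of limit points of $P(t)$ is $[0,\alpha]$. Part (I) now follows from Theorem \ref{th:main}(II), and part (II) from Theorem \ref{th:main}(I). \qed

\medskip
The same two results give more. Under GRH, for every non-square $a$ with $|a|>1$, the quantity
$$\frac{\Gamma(\rho)}{c_a}\cdot\frac{N_a(x)(\log x)^{1-\rho}}x$$
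has $[0,\alpha_a]$ as its set of limit points. When $\log_3x$ is uniformly distributed on $[0,T]$ and $T\to\infty$, it converges in law to $\xi_a$.

\begin{thebibliography}{99}
\bibitem{Ca} \emph{The number of Carmichael numbers up to $x$}, preprint, arXiv:2612.25606.
\bibitem{Ho} C. Hooley, On Artin's conjecture, J. Reine Angew. Math. 225 (1967), 209--220.
\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, Effective versions of the Chebotarev density theorem, in: Algebraic Number Fields, Academic Press, 1977, 409--464.
\bibitem{LMS} H. W. Lenstra, Jr., P. Moree and P. Stevenhagen, Character sums for primitive root densities, Math. Proc. Cambridge Philos. Soc. 157 (2014), 489--511.
\bibitem{Li1} S. Li, On extending Artin's conjecture to composite moduli, Mathematika 46 (1999), 373--390.
\bibitem{Li2} S. Li, Artin's conjecture on average for composite moduli, J. Number Theory 84 (2000), 93--118.
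\bibitem{LP1} S. Li and C. Pomerance, Primitive roots: a survey, in: Number Theoretic Methods (Iizuka, 2001), Kluwer, 2002, 219--231.
\bibitem{LP2} S. Li and C. Pomerance, On generalizing Artin's conjecture on primitive roots to composite moduli, J. Reine Angew. Math. 556 (2003), 205--224.
\bibitem{OA} OpenAI, proof of Schanuel's conjecture with Lean formalization, announced December 12, 2026. The announcement, including statement (L), is reported in Remark 1 of the revised version of W. M. Lawton, \emph{Joint distribution of leftmost digits in positional notation and Schanuel's conjecture}, arXiv:2603.03110.
\bibitem{Pe} P. P\'eringuey, Sur une g\'en\'eralisation de la conjecture d'Artin parmi les presque-premiers, arXiv:2208.13240.
\bibitem{Se} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, Publ. Math. IH\'ES 54 (1981), 123--201.
\bibitem{Wi} E. Wirsing, Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen, Math. Ann. 143 (1961), 75--102.
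\end{thebibliography}
\end{document}
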